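\documentclass[11pt]{article}
\usepackage[top=1in,bottom=1in,left=1.2in,right=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\pd}{\partial}
\newcommand{\nb}{\nabla}
\newcommand{\De}{\Delta}
\newcommand{\Si}{\Sigma}
\newcommand{\e}{\varepsilon}
\newcommand{\LN}{\mathrm{LN}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bka}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\step}[2]{\medskip\noindent{\bf Step #1.}\quad #2\par\smallskip}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}
\title{A short proof of gradient blow-up for finite energy Navier-Stokes flows driven by a localized boundary flux}
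\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kang, Lai, Lai and Tsai proved that a compactly supported H\"older continuous flux through the boundary of the half-space generates Stokes and Navier-Stokes flows of finite energy whose normal derivatives blow up on the boundary, far from the flux. We give a short, self-contained proof of both theorems, with all their pointwise, H\"older and pressure estimates. We solve a heat equation and remove the divergence of the solution by a time-independent operator. One estimate for this operator replaces the estimates of the Golovkin tensor and the Green tensor. The singular part of the gradient is a Riesz transform of the flux times a function of height and time, and the lower bounds follow with a smaller error term.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $n\ge2$. We write $x=(x',x_n)$ for points of $\R^n_+=\{x_n>0\}$, identify its boundary $\Si$ with $\R^{n-1}$, and put $\bka x=(1+|x|^2)^{1/2}$. Primes indicate tangential components and derivatives. We consider the Stokes system
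\begin{equation}\label{S}
u_t-\De u+\nb\pi=f,\quad \dv u=0\quad\text{in }\R^n_+\times(0,2),\qquad u|_{t=0}=0,\quad u|_\Si=\phi,
\end{equation}
and the Navier-Stokes equations, which are the case $f=-u\cdot\nb u$. The equations are understood in distributions. All our velocities are continuous on $\overline{\R^n_+}\times[0,2]$ and take their data pointwise.

The boundary value is a normal flux,
\begin{equation}\label{data1}
\phi(\xi',s)=g(\xi')h(s)e_n,\qquad g\in C^3_c(B_1'),\qquad 0\le h\in C_c(\R)\cap C^1(0,1),
\end{equation}
where $B_1'$ is the unit ball of $\Si$ and, for some $0<a\le\frac12$,
\begin{equation}\label{data2}
\supp h\subset[\tfrac14,1],\qquad h(s)=(1-s)^a\quad\text{on }[\tfrac12,1].
\end{equation}
For lower bounds one takes the bump
\begin{equation}\label{bump}
g(\xi')=\textstyle\prod_{j<n}\mathcal G(\xi_j).
\end{equation}
Here $\mathcal G(\zeta)$ is smooth and even, is nonincreasing for $\zeta>0$, equals $1$ for $|\zeta|<\frac1{2\sqrt{n-1}}$, and has support in $|\zeta|<\frac4{5\sqrt{n-1}}$.

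Kang \cite{Kang} discovered that a flux of this kind can make the normal derivative of a Stokes flow unbounded at boundary points where the flux vanishes. Seregin and \v Sver\'ak \cite{SS} found a shear flow with such a singularity, but of infinite energy. Kang, Lai, Lai and Tsai \cite{KLLT} proved global upper and lower bounds for Kang's flow and transferred them to the Navier-Stokes equations. Their linear analysis estimates the terms of the Golovkin tensor \cite{Gol,Sol64} separately, near the flux and far from it. Their nonlinear analysis rests on the Green tensor estimates of \cite{Green}. Later, Chang and Kang \cite{CK} obtained stronger singularities, using $L^p$ theory for the nonlinear term, and Kang and Min \cite{KM} adapted the kernel estimates of \cite{KLLT} to tangential data.

Our purpose is to prove the two theorems of \cite{KLLT} without these tools. Throughout, $\sigma=1$ if $i<n=j$, and $\sigma=0$ otherwise. We set
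\[
\LN=(x_n^2+|t-1|)^{a-\frac12}+\one_{a=\frac12}\log\Big(2+\frac1{x_n^2+|t-1|}\Big),\qquad
\ell(z)=\begin{cases}z^{2a-1},&a<\frac12,\\ \log\frac2z,&a=\frac12,\end{cases}
\]
\[
M=\sup_{s<1}(1-s)^{1-a}|h'(s)|,\qquad N_1=\norm h_\infty\norm g_{C^1},\qquad N_2=\norm h_\infty\norm g_{C^2}+M\norm g_{C^1}.
\]
We call $b$ \emph{admissible} if $0<b\le a$ and $b<\frac12$.

\begin{thm}\label{thS}
Let $n\ge2$, let $\phi$ satisfy \eqref{data1}--\eqref{data2}, and let $(\hat v,\hat p)$ be the solution of \eqref{S} with $f=0$ given by the Golovkin formulas \eqref{Gv}--\eqref{Gp}. For $x\in\R^n_+$ and $0\le t\le2$,
\begin{equation}\label{upper}
|\hat v|\le\frac{CN_1}{\bka x^{n-1}},\qquad
|\pd_j\hat v_i|\le CN_2\bigg[\frac1{\bka x^n}+\frac{\sigma\,\LN}{\bka x^{n-1}(1+x_n)^{2a}}\bigg],
\end{equation}
with $C=C(n,a)$. For every admissible $b$ we have $\hat v\in C^{2b,b}(\overline{\R^n_+}\times[0,2])$. If $n\ge3$, then
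\begin{equation}\label{energy}
\sup_{0<t<2}\int_{\R^n_+}|\hat v|^2\,dx+\int_0^2\!\!\int_{\R^n_+}|\nb\hat v|^2\,dx\,dt<\infty.
\end{equation}
For all $t>0$, $t\ne1$, and with $C$ independent of $x$ and $t$,
\begin{equation}\label{pressure}
|\hat p(x,t)|\le \frac{C}{|t-1|^{1-a}}\bigg[\one_{\frac14\le t<1}\Big(\frac{\one_{n\ge3}}{\bka x^{n-2}}+\one_{n=2}\log(2+|x|)\Big)+\frac{\one_{t>1}}{\bka x^{n-1}}\bigg].
\end{equation}
If $g$ is the bump \eqref{bump}, there are $C_1,C_2>0$ such that
\begin{equation}\label{lower}
|\pd_n\hat v_i(x,1)|\ge\frac{C_1\ell(x_n)-C_2}{|x'|^{n-1}}
\end{equation}
whenever $|x'|\ge3$, $0<x_n\le1$, $i<n$ and $|x_i|=\max_{j<n}|x_j|$.
\end{thm}

\emph{Comments on Theorem \ref{thS}.}
\begin{enumerate}
\item The theorem contains \cite[Theorem 1.1 and Proposition 3.1]{KLLT}, with the same dependence on $N_1$ and $N_2$.
\item It is slightly stronger. In \cite{KLLT} the lower bound needs $n\ge3$ and has the error $C_2|x'|^{2-n}$, and the gradient bound has an extra logarithm when $n=2$.
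\end{enumerate}

The lower bound comes from a separation of variables. Let $R_i$, $i<n$, be the Riesz transforms on $\Si$, normalized as in Lemma \ref{lemU}, and put
\begin{equation}\label{Ddef}
D(z,t)=-\int_0^t\gamma(z,s)h'(t-s)\,ds,\qquad \gamma(z,s)=(\pi s)^{-1/2}e^{-z^2/4s}.
\end{equation}

\begin{prop}\label{thP}
In the setting of Theorem \ref{thS}, for all $i<n$, $x\in\R^n_+$ and $0\le t\le2$,
\begin{equation}\label{product}
|\pd_n\hat v_i(x,t)+D(x_n,t)R_ig(x')|\le CN_2\bka x^{1-n}.
\end{equation}
If $g$ is the bump \eqref{bump}, then $\hat v_i$ is odd in $x_i$, and for $|x'|\ge3$ and $0<x_n\le1$,
\begin{equation}\label{signed}
-\sgn(x_i)\,\pd_n\hat v_i(x,1)\ge \frac{C_1|x_i|}{|x'|^n}\,\ell(x_n)-\frac{C_2}{|x'|^{n-1}}.
\end{equation}
\end{prop}

\emph{Comments on Proposition \ref{thP}.}
\begin{enumerate}
\item This contains \cite[Proposition 1.2]{KLLT}. The lower bounds in \cite{KLLT} balance two singular terms of opposite signs by means of a large parameter. Here the singular part of the integrand in \eqref{Ddef} has one sign.
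\item The closest earlier observation is due to Chang and Kang \cite[\S3]{CK}. They identify the singular term as a Riesz transform of a heat potential, and factor its kernel to leading order away from the flux. The function $-D(0,\cdot)$ is the half derivative of $h$, which also governs the separation points studied in \cite{CK26,KM26}.
\end{enumerate}

\begin{thm}\label{thNS}
Let $n\ge3$ and let $\phi$ satisfy \eqref{data1}--\eqref{data2}. There is $\alpha_0>0$ such that, for $|\alpha|<\alpha_0$, the Navier-Stokes equations have a solution $(u,\pi)$ in $\R^n_+\times(0,2)$ with zero initial value and boundary value $\alpha\phi$, satisfying
\begin{equation}\label{close}
|u-\alpha\hat v|+|\nb(u-\alpha\hat v)|\le C\alpha^2\bka x^{-n},\qquad |\pi|\le C|t-1|^{a-1}\bka x^{2-n}.
\end{equation}
The velocity $u$ obeys \eqref{upper}, with constants depending on $\phi$, and \eqref{energy}. It lies in $C^{2b,b}(\overline{\R^n_+}\times[0,2])$ for every admissible $b$. Moreover
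\begin{equation}\label{piLr}
\pi\in L^r(0,2;L^m(\R^n_+))\qquad\text{for }\ 1<r<\tfrac1{1-a},\quad \tfrac n{n-2}<m<\infty.
\end{equation}
If $g$ is the bump \eqref{bump}, then for $x$ and $i$ as in \eqref{lower},
\begin{equation}\label{lowerNS}
|\pd_nu_i(x,1)|\ge|\alpha|\,\frac{C_1\ell(x_n)-C_2}{|x'|^{n-1}}.
\end{equation}
\end{thm}

\emph{Comments on Theorem \ref{thNS}.}
\begin{enumerate}
\item This contains \cite[Theorem 1.3]{KLLT}, again with a smaller error in the lower bound.
\item Besides the Golovkin and Green tensor estimates, the proof in \cite{KLLT} uses two H\"older regularity theorems and maximal regularity for the Stokes system. We quote no estimate for that system. Apart from basic properties of the heat and Poisson kernels, the only estimate we quote is the Calder\'on--Zygmund inequality \eqref{CZ}.
\end{enumerate}

Let us describe the method. With $E$ the fundamental solution of $-\De$, the field
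\begin{equation}\label{Tdef}
T\varphi(x)=-2\int_{0<y_n<x_n}\nb E(x-y)\,\varphi(y)\,dy
\end{equation}
has divergence $\varphi$ and vanishes on $\Si$. If $\varphi$ solves the heat equation, then $(\pd_t-\De)T\varphi$ is a gradient. So if $W$ solves the heat equation with a divergence-free source, then
\[
W-T\dv W
\]
is a Stokes flow with the same source and the same boundary value. We use this once for the flux and once for the nonlinear term. Since $T$ acts at a fixed time, its estimate is a lemma about harmonic functions.

The representation is classical in substance. Integrals of the form \eqref{Tdef} occur in the Golovkin tensor and in Solonnikov's formula for solenoidal forces \cite{Sol73}; see also \cite[\S1]{Green}. Ukai \cite{Ukai} reduced the Stokes system to heat equations by time-independent operators, and $T$ is a right inverse of the divergence of Bogovski\u\i's type \cite{Bog}. Projecting the force first and then using Solonnikov's formula is the route to pointwise decay taken by Crispo and Maremonti \cite{CM}. What shortens the proof is the order of operations: we apply the heat kernel to the data first, and then estimate $T$ in a norm that suits both problems. The composite kernels are never estimated.

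Section \ref{sec2} contains the estimates for $T$. Theorem \ref{thS} and Proposition \ref{thP} are proved in Section \ref{sec3}, and Theorem \ref{thNS} in Section \ref{sec4}.

\section{Preliminaries}\label{sec2}

We write $A\lesssim B$ for $A\le CB$. We use freely that $\bka x\le2\bka{x-y}\bka y$, and hence that $e^{-x_n}\bka{x'}^{-m}\lesssim\bka x^{-m}$ in $\R^n_+$ for $m\ge0$. If $|x-y|<\bka x/2$, then $\bka y\ge\bka x/2$. Splitting each integral at $|x-y|=\bka x/2$ therefore gives
\begin{gather}
\int_\Si\frac{dy'}{\bka{x-y'}^n\bka{y'}^n}\lesssim\frac1{\bka x^n},\label{conv1}\\
\int_{\R^n}\frac{dy}{\bka{x-y}^n\bka y^{n+1}}\lesssim\frac1{\bka x^n},\qquad
\int_{\R^n}\frac{dy}{|x-y|^{n-1}\bka y^{n+1}}\lesssim\frac1{\bka x^{n-1}}.\label{conv2}
\end{gather}
For $0<\e<1$ and a function $f$ on $\Si$, let
\[
\norm f_\e=\sup_{x'\in\Si}\ \bka{x'}^n\Big(|f(x')|+\sup_{0<|\eta|\le1}\frac{|f(x'+\eta)-f(x')|}{|\eta|^\e}\Big).
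\]
Since $\min(1,|\eta|/r)\le(|\eta|/r)^\e$, we have
\begin{equation}\label{interp}
\norm f_\e\lesssim r^{-\e}\sup_\Si\,\bka{x'}^n\big(|f|+r|\nb'f|\big),\qquad 0<r\le2.
\end{equation}

\begin{lem}\label{lemH}
Let $d\ge1$ and $1<q\le\infty$. Suppose that $\norm F_{L^q(B_1(x))}\le\bka x^{-n}$ for all $x\in\R^d$. Then, for $l=0,1,2$ and $0<s\le2$,
\[
|\nb^le^{s\De}F(x)|\lesssim s^{-\frac l2-\frac d{2q}}\,\bka x^{-n}e^{-\dist(x,\supp F)}.
\]
\end{lem}

\begin{proof}
Let $\Gamma$ be the heat kernel. By H\"older's inequality the left side is at most
\[
e^{-\dist(x,\supp F)}\,\norm{e^{2|\cdot|}\nb^l\Gamma(\cdot,s)}_{L^{q'}}\,\norm{e^{-|x-\cdot|}F}_{L^q}.
\]
The first norm is $O(s^{-l/2-d/(2q)})$ by scaling. The second is $O(\bka x^{-n})$, by summing over a lattice of unit balls that covers $\R^d$.
\end{proof}

Next put $k=-2\nb E=c_nx/|x|^n$, where $c_n=2/|\mathbb S^{n-1}|$. Its component $k_n$ is the Poisson kernel of $\R^n_+$. For $f$ on $\Si$ and $x\in\R^n_+$, define
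\[
Sf(x)=-2\int_\Si E(x-y')f(y')\,dy',\qquad Uf(x)=\nb Sf(x)=\int_\Si k(x-y')f(y')\,dy'.
\]
Thus $Uf$ is the potential flow with flux $f$.

\begin{lem}\label{lemU}
If $\norm f_\e\le1$, then $Uf$ extends continuously to $\overline{\R^n_+}$, $U_nf=f$ on $\Si$, and
\begin{equation}\label{Uest}
|\nb Uf(x)|\lesssim(1+x_n^{\e-1})\bka x^{-n},\qquad |Uf(x)|\lesssim\bka x^{1-n}.
\end{equation}
For $i,j<n$, the Riesz transforms $R_if:=U_if|_\Si$ satisfy
\begin{equation}\label{Rest}
|R_if|\lesssim\norm f_\e\bka{x'}^{1-n},\qquad |R_i\pd_jf|\lesssim\big(\norm f_\e+\norm{\pd_jf}_\e\big)\bka{x'}^{-n}.
\end{equation}
\end{lem}

\begin{proof}
We have $|\nb k(x)|\lesssim|x|^{-n}$, so for $x_n\ge1$ the gradient bound follows from \eqref{conv1}. Let $x_n<1$. As $k$ is curl-free and divergence-free in $\R^n_+$, each entry of $\nb k$ is a linear combination of tangential derivatives of components of $k$. Hence $\int_\Si\nb k(\eta,x_n)\,d\eta=0$, and
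\[
\nb Uf(x)=\int_\Si\nb k(\eta,x_n)\,[f(x'-\eta)-f(x')]\,d\eta.
\]
The region $|\eta|>1$ contributes $O(\bka x^{-n})$ by \eqref{conv1}. The rest contributes at most
\[
C\bka x^{-n}\int_{|\eta|\le1}\frac{|\eta|^\e\,d\eta}{(|\eta|+x_n)^n}\lesssim x_n^{\e-1}\bka x^{-n}.
\]
Now $Uf(x)=-\int_{x_n}^\infty\pd_nUf(x',z)\,dz$ gives the continuous extension and the bounds for $Uf$ and $R_if$. The trace of the Poisson integral $U_nf$ is $f$. For the last bound, apply the gradient estimate to both terms on the right of
\[
U[\pd_jf](x',0)=\pd_jUf(x',1)-\int_0^1\pd_nU[\pd_jf](x',z)\,dz.\qedhere
\]
\end{proof}

The operator \eqref{Tdef} is a superposition of potential flows:
\begin{equation}\label{Tslice}
T\varphi(x)=\int_0^{x_n}U[\varphi(\cdot,y)](x',x_n-y)\,dy.
\end{equation}
The following lemma is our main estimate. On functions in $\R^n_+$, $R_i$ acts at each fixed height.

\begin{lem}\label{lemT}
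Let $\varphi$ be continuous in $\R^n_+$, with $\norm{\varphi(\cdot,y)}_\e\le(1+y^{-\e})e^{-y}$ for $y>0$. Then $T\varphi\in C(\overline{\R^n_+})\cap C^1(\R^n_+)$, $T\varphi=0$ on $\Si$, $\dv T\varphi=\varphi$, and
\begin{equation}\label{Test}
|\pd_jT_i\varphi-\sigma R_i\varphi|\lesssim\bka x^{-n},\qquad (i,j)\ne(n,n).
\end{equation}
\end{lem}

\begin{proof}
By \eqref{Uest}, $|T\varphi|\lesssim x_n^{1-\e}$, which gives the boundary value. Differentiating \eqref{Tslice},
\begin{equation}\label{dT}
\pd_jT\varphi(x)=\delta_{jn}\,U[\varphi(\cdot,x_n)](x',0)+\int_0^{x_n}\pd_jU[\varphi(\cdot,y)](x',x_n-y)\,dy.
\end{equation}
To justify this, note that $U[\varphi(\cdot,y)](x',z)$ is jointly continuous for $y>0$ and $z\ge0$, by dominated convergence and \eqref{Uest}. If we replace the upper limit in \eqref{Tslice} by $x_n-\delta$, the derivatives therefore converge locally uniformly to \eqref{dT} as $\delta\to0$, again by \eqref{Uest}.

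Since $\dv Uf=0$ and $U_nf|_\Si=f$, \eqref{dT} gives $\dv T\varphi=\varphi$. By \eqref{Uest}, the integral in \eqref{dT} is bounded by
\[
C\bka x^{-n}\int_0^{x_n}\omega(y)\big(1+(x_n-y)^{\e-1}\big)\,dy,\qquad \omega(y)=(1+y^{-\e})e^{-y}\bka y^n.
\]
Here $\omega$ is integrable, $\omega(y)\lesssim y^{-\e}$, and $\int_0^{x_n}y^{-\e}(x_n-y)^{\e-1}dy$ is a finite constant. This proves \eqref{Test}.
\end{proof}

Formula \eqref{dT} is the operator form of Solonnikov's kernel identities, for which see \cite[\S2]{KLLT}. The next lemma supplies the pressure.

\begin{lem}\label{lemC}
Let $\theta$ solve the heat equation in $\R^n_+\times I$, where $I$ is an open interval. Suppose that $\theta$ and $\nb\theta$ are continuous up to $\Si$ and are $O(\bka{x'}^{-n})$, locally uniformly in $t$. Then, in distributions on $\R^n_+\times I$,
\[
(\pd_t-\De)T\theta=-\nb\big(S[\pd_n\theta|_\Si]+\pd_nS[\theta|_\Si]\big).
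\]
\end{lem}

\begin{proof}
For $\zeta\in C_c^\infty(\R^n_+\times I)$ let $Z(y,t)=\int_{\R^n_+}k(w)\zeta(y+w,t)\,dw$. This field is smooth, is bounded with all its derivatives, and vanishes for large $y_n$ and for $t$ near the ends of $I$. By Fubini's theorem and Green's formula,
\[
\iint T\theta\,(-\pd_t-\De)\zeta=\iint\theta\,(-\pd_t-\De)Z=\int_I\int_\Si(\theta\,\pd_nZ-Z\,\pd_n\theta).
\]
For $y$ near $\Si$ we have $Z(y,t)=\int k(x-y)\zeta(x,t)\,dx$. The right side thus equals $-\iint\zeta\,(\pd_nU[\theta|_\Si]+U[\pd_n\theta|_\Si])$.
\end{proof}

Finally we recall the definition of $(\hat v,\hat p)$; see \cite{Sol64} and \cite[\S3]{KLLT}. Let $\Gamma$ be the heat kernel of $\R^n$, equal to zero for $t\le0$, and let $\star$ denote convolution in $(x',t)$. Put $P=-2\pd_n\Gamma$ and $A(x,t)=\int_\Si\Gamma(z',0,t)E(x-z')\,dz'$. In our notation the Golovkin formulas for a normal flux read
\begin{align}
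\hat v&=(Pe_n-\pd_nTP)\star\phi_n+U\phi_n,\label{Gv}\\
\hat p&=-\pd_n^2S\phi_n-S\pd_t\phi_n-4(\pd_t-\De')(\pd_nA\star\phi_n).\label{Gp}
\end{align}
That they solve \eqref{S} will also follow from the proof below.

\section{Stokes flows}\label{sec3}

In this section $\e=1-a$. Let $\theta=P\star\phi_n$. This is the solution of the heat equation with zero initial value and boundary value $\phi_n=gh$, and it is continuous up to $\Si$. Put $g_s=e^{s\De'}g$ and $\kappa=-\pd_z\gamma\ge0$, with $\gamma$ as in \eqref{Ddef}. Since $\pd_z^2\gamma=\pd_s\gamma$,
\begin{equation}\label{theta}
\theta=\int_0^t\kappa(x_n,s)h(t-s)g_s\,ds,\qquad \pd_n\theta=-\int_0^t\pd_s\gamma(x_n,s)h(t-s)g_s\,ds.
\end{equation}
We also record that, for $0\le t\le2$ and admissible $b$,
\begin{equation}\label{LN}
(1+x_n)^{2a-1}\le\LN\lesssim1+(x_n^2+|t-1|)^{b-\frac12}.
\end{equation}

\begin{lem}\label{lemtheta}
For $z=x_n>0$ and $0\le t\le2$, with constants depending only on $n$ and $a$,
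\begin{gather}
|\theta|+|\nb'\theta|\lesssim N_1e^{-z}\bka{x'}^{-n},\label{th1}\\
\norm{\pd_n\theta(\cdot,z,t)-D(z,t)g}_\e\lesssim N_2e^{-2z},\label{th2}\\
|D(z,t)|\lesssim Me^{-2z}\LN.\label{th3}
\end{gather}
Estimate \eqref{th1} holds for every bounded continuous $h$ that vanishes on $(-\infty,0]$.
\end{lem}

\begin{proof}
Lemma \ref{lemH} with $q=\infty$ gives $|g_s|+|\nb'g_s|\lesssim\norm g_{C^1}\bka{x'}^{-n}$ for $s\le 2$. Also $\int_0^2\kappa(z,s)\,ds=\operatorname{erfc}(z/\sqrt8)\lesssim e^{-z}$. This proves \eqref{th1}.

Integration by parts gives $D=-\int_0^t\pd_s\gamma(z,s)h(t-s)\,ds$. Thus $\pd_n\theta-Dg$ is the expression for $\pd_n\theta$ in \eqref{theta} with $g_s-g$ in place of $g_s$. By Lemma \ref{lemH} and \eqref{interp} with $r=\sqrt\tau$,
\[
\norm{g_s-g}_\e\le\int_0^s\norm{e^{\tau\De'}\De'g}_\e\,d\tau\lesssim s^{1-\e/2}\norm g_{C^2}.
\]
As $|\pd_s\gamma|\lesssim s^{-3/2}e^{-2z}$ for $s\le2$, and $\e<1$, we obtain \eqref{th2}.

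For \eqref{th3}, use $\gamma\lesssim(s+z^2)^{-1/2}e^{-2z}$ and substitute $s=r+(t-1)_+$ in \eqref{Ddef}:
\[
|D|\lesssim Me^{-2z}\int_0^1(r+\lambda)^{-\frac12}(r+\mu)^{a-1}\,dr,\qquad \lambda=z^2+(t-1)_+,\quad\mu=(1-t)_+.
\]
Let $\delta=\lambda+\mu=z^2+|t-1|$. One of $\lambda,\mu$ is at least $\delta/2$, so the region $r<\delta$ contributes $O(\delta^{a-1/2})$ to the integral. If $\delta<1$, the rest contributes at most $\int_\delta^1r^{a-3/2}dr\lesssim\LN$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thS}]\mbox{}

\step1{The velocity.}
By Fubini's theorem $T$ commutes with $\star$, so \eqref{Gv} becomes
\begin{equation}\label{v1}
\hat v=\theta e_n-\pd_nT\theta+h\,Ug.
\end{equation}
The derivative $\pd_n$ passes through the time integral by Lemma \ref{lemT}, because $\kappa(y,s)\lesssim s^{\e/2-1}y^{-\e}e^{-y}$ for $s\le2$. By \eqref{th1}, Lemma \ref{lemT} also applies to $\theta$. It gives
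\[
\hat v_i=hU_ig-R_i\theta+O(N_1\bka x^{-n})\quad(i<n),\qquad \hat v_n=hU_ng+\sum_{j<n}\pd_jT_j\theta.
\]
Now \eqref{Uest}, \eqref{Rest} and \eqref{Test} yield $|\hat v|\lesssim N_1\bka x^{1-n}$. This step is valid for every $h$ allowed in \eqref{th1}.

\step2{The gradient.}
By \eqref{th2}, \eqref{th3} and \eqref{LN} with $b=a/2$, we have $\norm{\pd_n\theta(\cdot,y,t)}_\e\lesssim N_2(1+y^{-\e})e^{-y}$. So Lemma \ref{lemT} applies to $\pd_n\theta$, uniformly in $t$. Let $\one_+$ be the indicator of $\R^n_+$. Convolving the identity $\pd_n(\one_+\theta)=\one_+\pd_n\theta+\phi_n\delta_\Si$ with $\one_+k\in L^1+L^\infty$ gives $\pd_nT\theta=T\pd_n\theta+hUg$. Hence
\begin{equation}\label{v2}
\hat v=\theta e_n-T\pd_n\theta.
\end{equation}
In particular $\dv\hat v=0$ and $\hat v|_\Si=\phi$. By \eqref{Test} and \eqref{th1},
\[
\pd_j\hat v_i=-\sigma R_i\pd_n\theta+O(N_2\bka x^{-n}),
\]
where the case $i=j=n$ follows from $\dv\hat v=0$. Inserting \eqref{th2} in \eqref{Rest}, we get
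\begin{equation}\label{key}
|\pd_j\hat v_i+\sigma D\,R_ig|\lesssim N_2\big(\bka x^{-n}+\sigma e^{-x_n}\bka x^{1-n}\big).
\end{equation}
Likewise \eqref{th3} gives $|D\,R_ig|\lesssim N_2e^{-x_n}\LN\bka x^{1-n}$ for $i<n$. Since $e^{-x_n}(1+\LN)\lesssim(1+x_n)^{-2a}\LN$ by \eqref{LN}, this proves \eqref{upper}.

\step3{Energy and H\"older continuity.}
Let $b$ be admissible. By \eqref{upper} and \eqref{LN},
\begin{equation}\label{crude}
|\hat v|+|t-1|^{\frac12-b}|\nb\hat v|\lesssim\bka x^{1-n}.
\end{equation}
This implies \eqref{energy} for $n\ge3$. The same estimates show that $\hat v$ and $\nb'\hat v$ are bounded and that $|\pd_n\hat v|\lesssim1+x_n^{2b-1}$. Integrating along horizontal and vertical segments, we find that $\hat v(\cdot,t)\in C^{2b}$ uniformly in $t$. Finally, Step 1 applied to $h-h(\cdot-\tau)$, $\tau>0$, gives
\[
|\hat v(x,t)-\hat v(x,t-\tau)|\lesssim\norm{h-h(\cdot-\tau)}_\infty\lesssim\tau^a.
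\]

\step4{The pressure.}
Let $\psi(t)=h'(t)g-h(t)\De'g$. Integration by parts in \eqref{theta} gives
\begin{equation}\label{dntheta}
\pd_n\theta=-\int_0^t\gamma(x_n,s)\,e^{s\De'}\psi(t-s)\,ds.
\end{equation}
For $t\ne1$ the integrable singularities at $s=0$ and $s=t-1$ are distinct, so $\pd_n\theta$ is continuous up to $\Si$. Convolution with $-4\pd_nA(\cdot,s)$ over $\Si$ is the operator $\gamma(0,s)U_ne^{s\De'}$, and $\pd_n^2S=-S\De'$. Thus \eqref{Gp} says that
\begin{equation}\label{p2}
\hat p=-S\psi-U_n[\pd_n\theta|_\Si].
\end{equation}

Suppose that $|f|\le1$ and $\supp f\subset B_1'$. Then $|Sf|\lesssim\bka x^{2-n}$ if $n\ge3$, and $|Sf|\lesssim\log(2+|x|)$ if $n=2$. Moreover
\begin{equation}\label{Un}
|U_ne^{s\De'}f|\lesssim\bka x^{1-n}\qquad\text{for all }s>0.
\end{equation}
Indeed, $e^{s\De'}f$ is bounded in $L^1$ and is $O(\bka{y'}^{1-n})$, uniformly in $s$. The kernel $k_n(x-y')$ has mass one and is $O(|x-y'|^{1-n})$. Splitting at $|x-y'|=\bka x/2$ gives \eqref{Un}.

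For $t<\frac14$ we have $\hat p=0$. For $\frac14\le t<1$ we have $|\psi(s)|\lesssim(1-t)^{a-1}$ for all $s\le t$, and \eqref{pressure} follows from \eqref{dntheta}--\eqref{Un}. For $t>1$ we have $\psi(t)=0$, and \eqref{theta} gives
\[
\bka x^{n-1}|\hat p|\lesssim\int_{t-1}^ts^{-3/2}\,ds\lesssim\min\big\{(t-1)^{-\frac12},(t-1)^{-\frac32}\big\}\le(t-1)^{a-1}.
\]
This proves \eqref{pressure}.

By \eqref{v1}, \eqref{p2} and Lemma \ref{lemC}, $(\pd_t-\De)\hat v=-\nb\hat p$ on the time intervals $(0,1)$ and $(1,2)$. The equation holds across $t=1$ because $\hat v$ is continuous and $\hat p$ is locally integrable.

The remaining assertion \eqref{lower} is the case $|x_i|\ge|x'|/\sqrt{n-1}$ of \eqref{signed}, which we prove next.
\end{proof}

\begin{proof}[Proof of Proposition \ref{thP}]
Estimate \eqref{product} follows from \eqref{key}. We bound its two factors from below. For $0<s\le\frac12$ we have $-h'(1-s)=as^{a-1}$, and $h'$ is bounded on $[0,\frac12]$. Hence, for $0<z\le1$ and some $c>0$,
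\begin{equation}\label{Dlower}
D(z,1)\ge\frac{a}{e^2\sqrt\pi}\int_{z^2/8}^{1/2}s^{a-\frac32}\,ds-C\ge c\,\ell(z)-C.
\end{equation}

Let $g$ be the bump \eqref{bump}. It is even in $\xi_i$, so $\hat v_i$ is odd in $x_i$ by \eqref{v2}. As in \cite{KLLT}, we pair $\xi'$ with its reflection $\xi'_*$ across $\xi_i=0$. For $|x'|\ge3$,
\[
R_ig(x')=S[\pd_ig](x',0)=2\int_{\xi_i>0}\big[E(x'-\xi')-E(x'-\xi'_*)\big]\,|\pd_ig(\xi')|\,d\xi'.
\]
The derivative of $E$ with respect to $|x|^2$ is $-\frac{c_n}4|x|^{-n}$, and $|x'-\xi'_*|^2-|x'-\xi'|^2=4x_i\xi_i$. By the mean value theorem the bracket equals $c_nx_i\xi_ir^{-n}$ for some $r$ between $|x'|-1$ and $|x'|+1$. Therefore $\sgn(x_i)R_ig(x')$ lies between two positive multiples of $|x_i||x'|^{-n}$. Together with \eqref{product} and \eqref{Dlower}, this proves \eqref{signed}.
\end{proof}

\section{Navier-Stokes flows}\label{sec4}

We now apply the same lemmas to the Stokes system with a force. We need the Calder\'on--Zygmund inequality \cite[Theorem 9.9]{GT}: if $1<q<\infty$ and $f\in L^q(\R^n)$ vanishes outside a ball $B$, then
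\begin{equation}\label{CZ}
\norm{\nb^2(E*f)}_{L^q(B)}\le C(n,q)\norm f_{L^q(B)}.
\end{equation}
For $0<\beta<\frac12$, let $X_\beta$ be the Banach space of vector fields on $\R^n_+\times(0,2)$ with the norm
\[
\norm f_{X_\beta}=\big\|\,|t-1|^\beta\bka x^{n+1}f\,\big\|_{L^\infty}.
\]

\begin{prop}\label{force}
There is a linear map $f\mapsto(v,p)$, given by a formula independent of $\beta$, that assigns to $f\in X_\beta$ a solution of \eqref{S} with $\phi=0$. If $\norm f_{X_\beta}\le1$, then for all $t,s\in[0,2]$ we have $v(\cdot,t)\in C^1(\R^n_+)$ and
\begin{equation}\label{vest}
|v|+|\nb v|\lesssim\bka x^{-n},\qquad |v(x,t)-v(x,s)|\lesssim|t-s|^{\frac{1-\beta}2}.
\end{equation}
Moreover $|p|\lesssim|t-1|^{-\beta}\bka x^{1-n}$ almost everywhere.
\end{prop}

\begin{proof}
Let $\e=\frac14-\frac\beta2$ and $q=n/\e$.

\step1{Projection.}
Extend $f'$ evenly and $f_n$ oddly in $x_n$. Put $p_0=-\sum_j\pd_jE*f_j$ and $F=f-\nb p_0$. Then $\dv F=0$ in $\R^n$, $F'$ is even in $x_n$, and $F_n$ is odd. We have
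\begin{equation}\label{Fest}
|p_0|\lesssim|t-1|^{-\beta}\bka x^{1-n},\qquad \norm{F(t)}_{L^q(B_1(x))}\lesssim|t-1|^{-\beta}\bka x^{-n}.
\end{equation}
The first bound follows from \eqref{conv2}. For the second, apply \eqref{CZ} to the part of $f$ in $B_2(x)$, and \eqref{conv2} to the rest.

\step2{The heat equation.}
Define on $\R^n\times[0,2]$
\[
w=\int_0^te^{(t-s)\De}F(s)\,ds,\qquad \Theta=-2\int_0^te^{(t-s)\De}\big(\one_{x_n<0}F'(s)\big)\,ds,\qquad W=w+(\Theta,0).
\]
Apply Lemma \ref{lemH} to the integrands, using \eqref{Fest}, and then \eqref{interp} with $r=\sqrt{t-s}$. For derivatives of order at most one, the resulting factor in time is at most a multiple of
\[
(t-s)^{-\frac12-\e}|s-1|^{-\beta}\le(t-s)^{\e-1}+|s-1|^{\e-1}.
\]
These functions of $s$ are uniformly integrable for $0\le t\le2$. Hence $w$, $\Theta$ and their gradients are continuous on $\R^n\times[0,2]$ and vanish at $t=0$, and
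\begin{equation}\label{West}
|W|+|\nb W|\lesssim\bka x^{-n},\qquad \norm{\Theta(\cdot,z,t)}_\e+\norm{\nb\Theta(\cdot,z,t)}_\e\lesssim e^{-z}\quad(z\ge0).
\end{equation}
The factor $e^{-z}$ appears because the source of $\Theta$ lies in the lower half-space. For the same reason $\Theta$ solves the homogeneous heat equation in $\R^n_+$, so that $(\pd_t-\De)W=F$ there. The full source $(\sgn(x_n)F',F_n)$ of $W$ is odd in $x_n$, so $W=0$ on $\Si$. Finally $\dv w=0$, so $\dv W=\sum_{j<n}\pd_j\Theta_j$.

\step3{Removing the divergence.}
In $\R^n_+$ set
\begin{align*}
v&=W-T\dv W=W-\sum_{j<n}\pd_jT\Theta_j,\\
p&=p_0-\sum_{j<n}\big(U_j[\pd_n\Theta_j|_\Si]+U_n[\pd_j\Theta_j|_\Si]\big).
\end{align*}
By \eqref{West}, Lemma \ref{lemT} applies both to $\Theta_j$ and to $\dv W$. Thus $\dv v=0$, and $v$ vanishes on $\Si$ and at $t=0$. Lemma \ref{lemC}, applied to each $\Theta_j$, gives $(\pd_t-\De)v=f-\nb p$.

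The second expression for $v$ and \eqref{Test} give $|v|\lesssim\bka x^{-n}$. For $(i,j)\ne(n,n)$, the first expression gives
\[
\pd_jv_i=-\sigma\sum_{m<n}R_i\pd_m\Theta_m+O(\bka x^{-n})=O(\bka x^{-n}),
\]
by \eqref{West} and the second bound in \eqref{Rest}. The case $i=j=n$ follows from $\dv v=0$. The bound for $p$ follows from \eqref{Fest}, \eqref{West} and \eqref{Uest}.

\step4{Continuity in time.}
By dominated convergence in \eqref{Tdef}, $v$ is continuous in $t$. Let $0\le s<t\le2$ and $r=(t-s)^{(1-\beta)/2}$. Take a smooth $\eta\ge0$ supported in $B_r(x+2re_n)$, with $\int\eta=1$ and $\int|\nb\eta|\lesssim1/r$. As $\nb v$ is bounded, $v(x,\cdot)$ differs from $\int v\eta$ by $O(r)$. Testing the equation with $\eta$, we obtain
\[
|v(x,t)-v(x,s)|\lesssim r+\int_s^t\!\!\int\big[(|\nb v|+|p|)|\nb\eta|+|f|\eta\big]\lesssim r+\frac{(t-s)^{1-\beta}}r=2r.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thNS}]
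As in \cite{KLLT}, we perturb $\alpha\hat v$. Fix $\beta=\frac{1-a}2$, and let $Vf$ be the velocity in Proposition \ref{force}. We look for a fixed point in $X_\beta$ of
\[
\Phi(f)=-(\alpha\hat v+Vf)\cdot\nb(\alpha\hat v+Vf).
\]
Since $n\ge3$, we have $2(n-1)\ge n+1$. Thus \eqref{crude} with $b=a/2$ and \eqref{vest} give a constant $K$ such that, in the norm of $X_\beta$,
\[
\norm{\Phi(f)}\le K(|\alpha|+\norm f)^2,\qquad
\norm{\Phi(f)-\Phi(\tilde f)}\le K\big(2|\alpha|+\norm f+\norm{\tilde f}\big)\norm{f-\tilde f}.
\]
For $|\alpha|<\alpha_0:=1/(8K)$, the map $\Phi$ is a contraction of the ball $\norm f\le|\alpha|$. Its fixed point satisfies $\norm f\le4K\alpha^2$.

Let $(v,p)$ be the corresponding pair from Proposition \ref{force}. Then $u=\alpha\hat v+v$ and $\pi=\alpha\hat p+p$ solve the Navier-Stokes equations with the required data. Proposition \ref{force} and \eqref{pressure} give \eqref{close}, because $\beta\le1-a$. In turn, \eqref{close} and Theorem \ref{thS} give \eqref{upper} and \eqref{energy} for $u$, as well as \eqref{piLr} and \eqref{lowerNS}.

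It remains to check H\"older continuity. The field $v$ is bounded and Lipschitz in $x$. Let $b$ be any admissible exponent. By \eqref{crude} and \eqref{close}, $f=-u\cdot\nb u$ belongs to $X_{1/2-b}$. Since $V$ does not depend on $\beta$, \eqref{vest} shows that $v$ is H\"older continuous in $t$ with exponent $\frac14+\frac b2\ge b$. Hence $v$, and with it $u$, lies in $C^{2b,b}(\overline{\R^n_+}\times[0,2])$.
\end{proof}

\end{document}
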